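\documentclass[10pt]{amsart}
\usepackage{amssymb,bm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\ee{\mathrm{e}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\bu{\mathbf{u}}
\newcommand\bw{\mathbf{w}}
\newcommand\ui{\mathbf{u}_{\mathrm{ini}}}
\newcommand\cQ{\bm{\mathcal{Q}}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}

\title[Sharp criteria for periodic KPP systems]{Necessary and sufficient conditions for persistence and extinction in non-cooperative Fisher--KPP systems in space-time periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider non-cooperative Fisher--KPP systems with space-time periodic coefficients. When zero lies between the two generalized principal eigenvalues of the linearization, the fate of a solution depends on its initial condition, and only sufficient conditions of exponential type were available. We give necessary and sufficient conditions for persistence and for extinction, valid for every bounded initial condition and in every moving frame. They follow from two-sided pointwise estimates that hold, up to multiplicative constants and an exponentially small error, for every sign of the eigenvalues. These estimates contain the Freidlin--G\"artner formula, which no longer requires the hair-trigger effect, and imply a comparison principle up to constants. In the critical case they involve a capacity and give the extinction rate of each solution. This proves a conjecture of Girardin.
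\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{KPP}\tag{KPP}
\diag(\mathcal P_i)\bu=\mathbf L\bu-\mathbf C\bu\circ\bu\quad\text{in }(0,+\infty)\times\R^n,\qquad\bu(0,\cdot)=\ui .
\end{equation}
The unknown has $N\geq1$ components, $\mathcal P_i=\partial_t-\nabla\cdot(A_i\nabla)+q_i\cdot\nabla$, and $\circ$ is the componentwise product. The initial condition is continuous, bounded and nonnegative. The coefficients are periodic in $t$ and in each space variable, with common periods. Our hypotheses are those of Girardin \cite{G}.
\begin{enumerate}[label=$(\mathsf A_{\arabic*})$]
\item The matrices $A_i$ are symmetric and uniformly positive definite.
\item The off-diagonal entries of $\mathbf L=(l_{i,j})$ are nonnegative.
\item The matrix $(\max l_{i,j})$ is irreducible.
\item The entries of $\mathbf C$ are positive.
\item For some $\delta\in(0,1)$, $\mathbf L,\mathbf C,q_i\in\mathcal C^{\delta/2,\delta}$ and $A_i\in\mathcal C^{\delta/2,1+\delta}$.
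\end{enumerate}
For $N\geq2$, the system has no comparison principle.

Let $\cQ=\diag(\mathcal P_i)-\mathbf L$. For $z\in\R^n$, let $\lambda(z)$ be the periodic principal eigenvalue of $\ee^{-z\cdot x}\cQ\,\ee^{z\cdot x}$ \cite{GM}, and set $\lambda_1'=\lambda(0)$ and $\lambda_1=\max\lambda$. Following the scalar theory of Nadin \cite{N} and Berestycki--Hamel--Nadin \cite{BHN}, the paper \cite{G} distinguishes three regimes.
\begin{itemize}
\item If $\lambda_1<0$, all nonzero solutions persist, and compactly supported ones spread at the Freidlin--G\"artner speed.
\item If $\lambda_1'\geq0$, all solutions vanish uniformly. For $\lambda_1'=0$, an algebraic rate is conjectured \cite[Remark 3.1]{G}.
\item If $\lambda_1'<0\leq\lambda_1$, both outcomes occur. Sufficient conditions for each are obtained by comparing $\ui$ with one exponential $\ee^{z\cdot x}$.
\end{itemize}
Our purpose is to decide the outcome for every initial condition, with no additional hypothesis.

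\subsection{Organization of the paper}
The results are stated and discussed in the rest of this section. Section 2 gathers linear and probabilistic estimates. The theorems are proved in Section 3.

\subsection{Motivations}
The system \eqref{KPP} models a population divided into competing types that mutate into one another. The third regime is typical of a river or of a windy habitat: the population grows, but each localized colony is carried away. Survival at a given place then relies on colonies located farther and farther upstream. These may be patchy or lacunary, so that no comparison with an exponential applies.

\subsection{Notations}
We choose units in which the spatial periods equal $1$ and the time period equals $1/(N+1)$. A vector-valued function $\bu$ is identified with a scalar function $u$ on $E=\R^n\times\{1,\dots,N\}$, whose points are written $\xi=(x,i)$, $\eta=(y,j)$. We set $|\bu|=\sum_i|u_i|$.

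The positive constants $c,C$, and those implied by $\lesssim$, $\asymp$ and $O$, depend only on the coefficients, on a bound $M$ for $|\ui|$, and on auxiliary parameters such as $R$ and $\Lambda$. We define
\[
J(t,x)=\max_{z\in\R^n}\big(t\lambda(z)-z\cdot x\big),\qquad I(v)=J(1,v).
\]
The function $J$ is subadditive and positively homogeneous, $I(0)=\lambda_1$ and $\min I=\lambda_1'$. For $k\in\Z^n$, let
\[
Q_k=k+[0,1)^n,\qquad m_k=\int_{Q_k}|\ui|,\qquad a_k=\log(\ee+1/m_k).
\]
Cells with $m_k=0$ are omitted from all sums.

\subsection{Results}
Let $X:[1,+\infty)\to\R^n$ be any function. The solution \emph{goes extinct along $X$} if $\bu(t,X(t)+\cdot)\to\mathbf 0$ locally uniformly as $t\to+\infty$. It \emph{persists along $X$} if
\[
\liminf_{t\to+\infty}\min_i\min_{|x|\leq R}u_i(t,X(t)+x)>0\quad\text{for all }R>0 .
\]
If $X$ is not mentioned, $X=0$. Both properties are governed by
\[
V(t,x)=t^{-1-n/2}\sum_{k\in\Z^n}m_ka_k\,\ee^{-J(t,x-k)} .
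\]

\begin{thm}\label{thm:crit}
Assume $\lambda_1'<0$. Then the solution of \eqref{KPP}:
\begin{enumerate}
\item goes extinct along $X$ if and only if $V(t,X(t))\to0$ as $t\to+\infty$;
\item persists along $X$ if and only if $\liminf_{t\to+\infty}V(t,X(t))>0$.
\end{enumerate}
\end{thm}

In the intermediate regime, this gives a test on weighted masses of $\ui$. Let
\[
H(y)=\max\{z\cdot y\ |\ \lambda(z)\geq0\}.
\]
When $\lambda_1>0$ and $y\neq0$, let $T(y)$ be the unique minimizer of $t\mapsto J(t,-y)$, and let $T(0)=0$. We will see that $T(y)\asymp|y|$.

\begin{thm}\label{thm:test}
Assume $\lambda_1'<0\leq\lambda_1$. Then the solution goes extinct if and only if, as $r\to+\infty$,
\begin{align*}
\sum_{|k|\leq r}m_ka_k\ee^{-H(k)}&=o(r^{n+2})&&\text{in the case }\lambda_1=0,\\
\sum_{r\leq T(k)<r+\sqrt r}m_ka_k\ee^{-H(k)}&=o(r^{1+n/2})&&\text{in the case }\lambda_1>0.
\end{align*}
\end{thm}

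These criteria come from a pointwise description of the solution. Set
\[
b=\log\big(\ee+1/V(t,x)\big),\qquad
U(t,x)=t^{-n/2}\sum_{k\in\Z^n}m_k\min\Big(1,\frac{a_kb}{t}\Big)\ee^{-J(t,x-k)}.
\]

\begin{thm}\label{thm:two}
Assume $\lambda_1'<0$ and let $\Lambda>0$. Then, for all $t\geq1$, $x\in\R^n$ and $i$,
\[
u_i(t,x)+\ee^{-\Lambda t}\asymp\min(1,U(t,x))+\ee^{-\Lambda t}.
\]
\end{thm}

When $\lambda_1'=0$, mass is replaced by a capacity. Let $\bar v=\nabla\lambda(0)$ and
\begin{gather*}
\capa(y,r)=\min_{\varphi\in H^1(\R^n)}\Big\{\int_{B(y,r)}|\ui|(1-\varphi)^2+\int_{\R^n}\big(|\nabla\varphi|^2+r^{-2}\varphi^2\big)\Big\},\\
W(t,x)=t^{-n/2}\int_{\R^n}\frac{\capa(y,r(y))}{r(y)^n}\ee^{-J(t,x-y)}\dd y,\qquad r(y)=\frac{t}{\sqrt t+|x-y-t\bar v|}.
\end{gather*}

\begin{thm}\label{thm:zero}
Assume $\lambda_1'=0$ and let $\Lambda>0$. Then, for all $t\geq1$, $x\in\R^n$ and $i$,
\[
u_i(t,x)+\ee^{-\Lambda t}\asymp W(t,x)+\ee^{-\Lambda t}.
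\]
Moreover, for each initial condition and all sufficiently large $t$,
\[
\sup_xu_i(t,x)\asymp t^{-n/2}\sup_y\capa(y,\sqrt t)\lesssim t^{-1}.
\]
\end{thm}

The case $\lambda_1'>0$ is elementary. There $|\bu|\lesssim\ee^{-\lambda_1't}$, so by \eqref{eq:pot} below $\bu$ is comparable with the solution of the linearized problem. The three cases together have the following consequence.

\begin{cor}\label{cor:comp}
Whatever the sign of $\lambda_1'$, two solutions with $\ui\leq\widetilde{\bu}_{\mathrm{ini}}$ satisfy $u_i(t,x)\lesssim\widetilde u_i(t,x)+\ee^{-\Lambda t}$ for all $t\geq1$, $x$, $i$ and $\Lambda>0$.
\end{cor}

\subsection{Comments}\label{sec:comments}
\emph{Borderline exponentials.} Suppose that $\lambda_1'<0=\lambda(z)$ and
\[
|\ui(x)|\asymp\min\big(1,(1+|z\cdot x|)^\alpha\ee^{z\cdot x}\big).
\]
If $z\cdot\nabla\lambda(z)>0$, the solution persists for $\alpha\geq0$ and goes extinct for $\alpha<0$. If $z\cdot\nabla\lambda(z)=0$, for instance if $\lambda_1=0$, it persists for $\alpha\geq1$ and goes extinct for $\alpha<1$.

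In particular, the equality case of \cite[Theorem 1.5]{G}, which asserts extinction when $\lambda(z)\geq0$ and $|\ui|\leq C\ee^{z\cdot x}$, needs a restriction. This can be seen directly. The classical KPP wave of speed $1$ is a positive steady state of $\partial_tu-\partial_{xx}u+\partial_xu=u/8-u^2$. It lies below $C\ee^{zx}$, where $z$ is the smaller zero of $\lambda(z)=z-z^2-1/8$.

\emph{The linearized problem does not decide extinction.} Let $\lambda_1'<0<\lambda_1$ and $n\geq2$. Suppose that $|\ui|\asymp1$ on the cone $\{H\geq0\}$ and that $\ui$ vanishes on $\{H\leq-1\}$. Then $V(t,0)\asymp t^{(n-5)/2}$, so the solution goes extinct for $n\leq4$ and persists for $n\geq5$. The linearized solution is of order $t^{(n-3)/2}$ at the origin, and diverges already for $n=4$.

\emph{Spreading.} If $\ui$ is nonzero and compactly supported, then $V\asymp t^{-1-n/2}\ee^{-J(t,x)}$ for $|x|\leq Rt$, with constants depending on $\ui$. Whenever $\lambda_1'<0$, the invaded region is therefore
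\[
\{x\ |\ J(t,x)\leq-\tfrac{n+2}2\log t+O(1)\},
\]
and its asymptotic shape is $\{I<0\}$. If $\lambda_1<0$, the radius of this shape in the direction $e$ is $\min\{\lambda(z)/(z\cdot e)\ |\ z\cdot e<0\}$, which is the speed of \cite[Theorem 1.6]{G}. If $\lambda_1\geq0$, the shape does not contain the origin.

\emph{Critical rates.} If $\lambda_1'=0$, the rate $1/t$ is attained by uniformly positive data. For nonzero compactly supported data, the usual estimates on the capacity of a ball give the rates $t^{-1}$, $(t\log t)^{-1}$ and $t^{-n/2}$ for $n=1$, $n=2$ and $n\geq3$ respectively. For the heat equation with absorption, such rates go back to \cite{GV}, and capacitary estimates to \cite{BP,MV}.

\emph{Related work and methods.} For the scalar homogeneous equation on the line, Bramson \cite{B} located the front up to $O(1)$ for general data; see also \cite{AGX}. Such precision was reached for localized data in higher dimension in \cite{Ga}, and in space periodic media in \cite{HNRR,S}. Spreading sets for unbounded initial supports in space periodic media are studied in \cite{GHR}, and waves of \eqref{KPP} in \cite{GN}.

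Restricting paths by a barrier is Bramson's idea. Lemmas \ref{lem:up} and \ref{lem:low} are variants of the ballot theorems used for branching processes \cite{BDZ,LTZ}. Proposition \ref{prop:ker} follows the classical spectral proof of local limit theorems; see \cite{HKN} for scalar periodic operators. Inequality \eqref{eq:present} and the resulting cooperative control from below come from \cite{BHR,G}. Lemma \ref{lem:mass} adapts the test function method of \cite{BP}. What is specific here is the control of the competition between the infinitely many cells of an arbitrary initial condition.

We do not prove convergence to a profile, and the constants are not claimed to be uniform as $\lambda_1'\to0$. The error $\ee^{-\Lambda t}$ cannot be removed from Theorem \ref{thm:two}: for $|x|\gg t$, even the heat kernel varies by an unbounded factor across one cell.

\section{Preliminaries}

\subsection{Boundedness and Gaussian estimates}
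By \cite[Proposition 2.1]{G}, the solution is bounded by a constant depending only on the coefficients and on $M$. We apply the comparison principle only to bounded functions and to cooperative systems, either linear or of the form $\cQ\bw=-D\bw^{\circ(1+p)}$ with $D,p>0$.

Let $\Gamma(t,s)$ be the evolution operator of $\cQ$, with continuous kernel $\Gamma(t,\xi;s,\eta)\geq0$, and let $P=\Gamma(1,0)$. For bounded $\mathbf g\geq\mathbf0$, the evolution operator $\Gamma^g$ of $\cQ+\diag(\mathbf g)$ satisfies
\begin{equation}\label{eq:pot}
\exp\Big(-\int_s^t\|g(s')\|_\infty\dd s'\Big)\Gamma(t,s)\leq\Gamma^g(t,s)\leq\Gamma(t,s).
\end{equation}
Moreover,
\begin{align}
\Gamma(t,\xi;s,\eta)&\lesssim(t-s)^{-n/2}\ee^{C(t-s)-c|x-y|^2/(t-s)}&&\text{for }t>s,\label{eq:Gup}\\
\Gamma(t,\xi;s,\eta)&\gtrsim\ee^{-C|x-y|^2}&&\text{for }1\leq t-s\leq2.\label{eq:Glow}
\end{align}
Indeed, the scalar operators $\mathcal P_i-l_{i,i}$ satisfy Aronson's two-sided Gaussian bounds \cite{A}, and Duhamel's series gives \eqref{eq:Gup}. By Duhamel's formula, the entry $(i,j)$ of $\Gamma$ is positive after one period if $i=j$ or $\max l_{i,j}>0$. By $(\mathsf A_3)$, all entries are positive after $N$ periods, and they are bounded below for $|x-y|\leq1$ by compactness. Composing with the scalar lower bound over the remaining time gives \eqref{eq:Glow}.

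By \eqref{eq:pot}, $u(t)\asymp\Gamma(t,t-1)u(t-1)$. Hence \eqref{eq:Gup}, \eqref{eq:Glow} and H\"older's inequality give $p\in(0,1)$ such that
\begin{equation}\label{eq:present}
|\bu(t,x)|\lesssim u_i(t,x)^p\quad\text{for all }t\geq1,\ x,\ i .
\end{equation}

\subsection{Long-time estimates on the fundamental solution}

\begin{prop}\label{prop:ker}
The function $\lambda$ is smooth, its Hessian is negative definite, and $\nabla\lambda$ is a diffeomorphism of $\R^n$, whose inverse we denote by $v\mapsto z(v)$. Let $R>0$ and $|z|\leq R$. Then, for $t>0$ and $x\in\R^n$,
\begin{equation}\label{eq:breg}
J(t,x)-(t\lambda(z)-z\cdot x)\asymp|x-t\nabla\lambda(z)|^2/t .
\end{equation}
For $t-s\geq1$,
\begin{align}
\Gamma(t,\xi;s,\eta)&\lesssim(t-s)^{-n/2}\ee^{-(t-s)\lambda(z)+z\cdot(x-y)},\label{eq:tilt}\\
\Gamma(t,\xi;s,\eta)&\asymp(t-s)^{-n/2}\ee^{-J(t-s,x-y)}\quad\text{if }|x-y|\leq R(t-s).\label{eq:ker}
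\end{align}
\end{prop}

\begin{proof}
For $\zeta\in\mathbb C^n$, let $P_\zeta=\ee^{-\zeta\cdot x}P\ee^{\zeta\cdot x}$ act on continuous periodic functions. For an integer $t\geq1$, the kernel of $P_\zeta^t$ on a cell is
\[
K^t_\zeta(\xi,\eta)=\sum_{l\in\Z^n}P^t(\xi,\eta+l)\,\ee^{\zeta\cdot(y+l-x)}.
\]
For real $z$, the kernel $K_z^1$ is continuous and positive. By the Krein--Rutman theorem, $\ee^{-\lambda(z)}$ is a simple and strictly dominant eigenvalue, with positive right and left eigenfunctions $\phi_z,\psi_z$. We normalize them so that $\phi_z\psi_z$ has integral $1$ on a cell. By analytic perturbation theory \cite{K}, these objects are locally analytic in $z$. Furthermore, for small $\theta\in\R^n$ and $\zeta=z+\mathrm i\theta$, locally uniformly in $z$,
\[
K^t_\zeta(\xi,\eta)=\ee^{-t\lambda(\zeta)}\phi_\zeta(\xi)\psi_\zeta(\eta)+O(\ee^{-t\lambda(z)-ct}).
\]

Up to a factor of modulus $1$, the ratio $K^1_{z+\mathrm i\theta}/K^1_z$ is the characteristic function of a law on $\Z^n$. By \eqref{eq:Glow}, this law gives mass at least $c$ to $0$ and to each basis vector. Consequently
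\[
|K^t_{z+\mathrm i\theta}|\leq\ee^{-ct|\theta|^2}K^t_z\lesssim\ee^{-ct|\theta|^2-t\lambda(z)}\quad\text{for }\theta\in[-\pi,\pi]^n.
\]
Thus $\operatorname{Re}\lambda(z+\mathrm i\theta)\geq\lambda(z)+c|\theta|^2$ for small $\theta$, and the Hessian is negative definite.

The number $\ee^{-\lambda(z)}$ lies between the extrema of $P_z1$. So \eqref{eq:Gup} and \eqref{eq:Glow} give $-\lambda(z)\asymp|z|^2$ at infinity. Hence $\nabla\lambda$ is a diffeomorphism, $\nabla I(v)=-z(v)$, the Hessian of $I$ is positive definite, and $I(v)\asymp|v|^2$ at infinity. This proves \eqref{eq:breg}.

Fourier inversion reads
\[
P^t(\xi,\eta)\ee^{-z\cdot(x-y)}=(2\pi)^{-n}\int_{[-\pi,\pi]^n}K^t_{z+\mathrm i\theta}(\xi,\eta)\ee^{\mathrm i\theta\cdot(x-y)}\dd\theta ,
\]
which gives \eqref{eq:tilt} at integer times. Now take $z=z((x-y)/t)$ and replace $\theta$ by $\theta/\sqrt t$. By dominated convergence, uniformly for $|x-y|\leq Rt$,
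\[
t^{n/2}\ee^{J(t,x-y)}P^t(\xi,\eta)=(2\pi)^{-n}\phi_z(\xi)\psi_z(\eta)\int_{\R^n}\ee^{\theta\cdot\nabla^2\lambda(z)\theta/2}\dd\theta+o(1).
\]
This is \eqref{eq:ker} for large integer times. Bounded times are covered by \eqref{eq:Gup} and \eqref{eq:Glow}. For general times, compose on each side with a step of length between $1$ and $2$, and use that $J$ is Lipschitz on the cones $\{|x|\leq Rt\}$.
\end{proof}

Given $\Lambda$, if $R$ is large then the range $|x-y|\geq Rt$ contributes $O(\ee^{-\Lambda t})$ when bounded data are integrated or summed against $\Gamma(t,\xi;0,\eta)$ or $\ee^{-J(t,x-y)}$. We call it the \emph{far range}.

\subsection{Ballot estimates}
Times are integers in this subsection, and $z$ stays in a compact set. Let $p_z(\xi,\eta)=\ee^{\lambda(z)-z\cdot(x-y)}P(\xi,\eta)$. The \emph{forward chain} jumps from $\eta$ to $\xi$ with density $p_z(\xi,\eta)\psi_z(\xi)/\psi_z(\eta)$. The \emph{backward chain} jumps from $\xi$ to $\eta$ with density $p_z(\xi,\eta)\phi_z(\eta)/\phi_z(\xi)$. We write $\xi_s$ for the state, $X_s$ for its spatial part, and
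\[
Y_s=X_s-X_0\mp s\nabla\lambda(z),\qquad\Delta_s=Y_s-Y_{s-1},
\]
with the sign $-$ for the forward chain.

Differentiating the eigenvalue equations in $z$ shows that $Y_s+\chi(\xi_s)$ is a martingale. Here $\chi$ is the bounded function $-\nabla_z\log\psi_z$ for the forward chain and $\nabla_z\log\phi_z$ for the backward one. The jumps have densities bounded by a Gaussian, so $\Ex\max_{j\leq s}|Y_j|^q\lesssim s^{q/2}$ for each $q\geq2$. By \eqref{eq:tilt}, the density of $Y_s$ is $O(s^{-n/2})$. Together with Chebyshev's inequality, this shows that, for any unit vector $e$,
\begin{equation}\label{eq:anti}
\sup_{s\geq1,\ \alpha\in\R}\Pb(\alpha\leq e\cdot Y_s\leq\alpha+\varepsilon\sqrt s)\to0\quad\text{as }\varepsilon\to0 .
\end{equation}
All these bounds are uniform in $e$ and in the starting point.

\begin{lem}\label{lem:up}
For both chains, all $a\geq1$, $\delta\geq0$, $t\geq1$ and all unit vectors $e$,
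\[
\Pb\big(a+\delta s+s^{1/3}+e\cdot Y_s\geq0\text{ for all }s\leq t\big)\lesssim a(\delta+t^{-1/2}).
\]
\end{lem}

\begin{proof}
We may assume $\delta\leq1$ and, by decreasing $t$, $\delta\leq t^{-1/2}$. Let $g(s)=\delta s+s^{1/3}$ and $Z_s=a+g(s)+e\cdot Y_s$. Let $\tau$ be the first time when $Z_s<0$, and $\pi_s=\Pb(\tau>s)$. We have
\[
|Z_\tau|\leq|\Delta_\tau|\leq g(\tau)+\sum_j|\Delta_j|1_{|\Delta_j|>j^{1/3}},
\]
and the last sum has bounded expectation. Optional stopping gives
\[
\Ex[Z_s;\tau>s]\leq Ca+2\Ex g(s\wedge\tau)=Ca+2\sum_{j<s}(g(j+1)-g(j))\pi_j .
\]
By \eqref{eq:anti} and the Markov property at time $\lfloor s/2\rfloor$, for a small fixed $\varepsilon$,
\[
\pi_s\leq(\varepsilon\sqrt s)^{-1}\Ex[Z_s;\tau>s]+\tfrac14\pi_{\lfloor s/2\rfloor}.
\]
Therefore $F_s=\max_{j\leq s}\sqrt{j+1}\,\pi_j$ satisfies
\[
F_s\lesssim a+\sum_{j<s}\frac{g(j+1)-g(j)}{\sqrt{j+1}}F_j .
\]
The coefficients have a bounded sum over $j<t$, and Gronwall's lemma gives $F_t\lesssim a$.
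\end{proof}

The \emph{bridge} of length $t$ from $\xi_0=\eta$ to $\xi_t=\xi$ is the random path with density $\prod_{s=1}^tP(\xi_s,\xi_{s-1})/P^t(\xi,\eta)$. We assume $|x-y|\leq Rt$, and set $z=z((x-y)/t)$ and $Y_s=X_s-y-s(x-y)/t$. By Proposition \ref{prop:ker}, for $r\leq2t/3$, the law of its first $r$ steps has a bounded density with respect to the forward chain. This density is bounded below on $\{|Y_r|\leq A\sqrt t\}$ for each fixed $A$. The same holds for the reversed bridge and the backward chain.

We will use twice the following equivalence, valid for $a,b>0$:
\begin{equation}\label{eq:prod}
\min\Big(1,\frac a{\sqrt t}+\frac{ab}t\Big)\min\Big(1,\frac b{\sqrt t}+\frac{ab}t\Big)\asymp\min\Big(1,\frac{ab}t\Big).
\end{equation}
It is checked by considering separately $\max(a,b)\leq\sqrt t$ and $\max(a,b)>\sqrt t$.

\begin{lem}\label{lem:low}
Let $\sigma_s=1+\min(s,t-s)$. There exists $A$ such that, for all large $t$, all $a,b>0$ and all unit vectors $e$, with probability $\gtrsim\min(1,ab/t)$ the bridge satisfies, for all $1\leq s\leq t$,
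\[
\Big(1-\frac st\Big)a+\frac stb+e\cdot Y_s\geq\sigma_s^{1/3}-A,\qquad|Y_s|\leq A\sigma_s^{3/5},\qquad|\Delta_s|\leq A\sigma_s^{1/6}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the chains.} We find $a_0,A_0,A_1\geq1$ such that, if $a_0\leq a\leq\sqrt r$, then with probability $\gtrsim a/\sqrt r$ we have $|Y_r|\leq A_1\sqrt r$ and, for $1\leq s\leq r$,
\begin{equation}\label{eq:three}
a+e\cdot Y_s\geq s^{1/3},\qquad|Y_s|\leq A_0s^{3/5},\qquad|\Delta_s|\leq A_0s^{1/6}.
\end{equation}
Let $\tau$ be the first $s\geq1$ at which \eqref{eq:three} fails. Lemma \ref{lem:up} gives $\Pb(\tau>s)\lesssim a/\sqrt s$, whence $\Ex\tau^{1/3}\lesssim a^{2/3}$ and $\Ex(\tau\wedge r)\lesssim a\sqrt r$. Let $B_s$ be the event that the second or third inequality fails at time $s$. The moment bounds give $\Pb(B_s)\lesssim A_0^{-1}s^{-6}$. By optional stopping and the Cauchy--Schwarz inequality,
\[
\Ex[a+e\cdot Y_r;\tau>r]\geq a-C-\Ex\tau^{1/3}-\sum_s\Ex[a+|Y_s|;B_s]\geq a/2,
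\]
provided $a_0$ and $A_0$ are large. Moreover $\Ex|Y_{\tau\wedge r}|^2\lesssim\Ex(\tau\wedge r)\lesssim a\sqrt r$. So the event $\{|Y_r|>A_1\sqrt r\}$ contributes at most $Ca/A_1$ to the left-hand side, which is at most $a/4$ if $A_1$ is large. On its complement the integrand is at most $(1+A_1)\sqrt r$, and the claim follows.

\emph{Step 2: a bridge with a drift.} We find $h$ and $A$ such that, if $t\geq h^2$, $\delta\geq h/\sqrt t$ and $a>0$, then with probability $\gtrsim\min(1,a\delta)$ the bridge satisfies, for $1\leq s\leq t$,
\begin{equation}\label{eq:drift}
a+\delta s+e\cdot Y_s\geq s^{1/3}-A,\qquad|Y_s|\leq As^{3/5},\qquad|\Delta_s|\leq As^{1/6}.
\end{equation}
Let $r=\lceil h^2/(4\min(\delta,1)^2)\rceil$, with $h\geq2a_0$. Then $a_0^2\leq r\leq t/2$. Apply Step 1 with $a$ replaced by $\min(\max(a,a_0),\sqrt r)$. With probability $\gtrsim\min(1,a\delta)$, the bridge satisfies \eqref{eq:drift} up to time $r$, and $|Y_r|\leq A_1\sqrt r$.

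Given $\xi_r$, the rest is a bridge with deviation $Y'$, and $Y_{r+j}=Y'_j+(1-\frac j{t-r})Y_r$. With probability at least $1/2$,
\[
|Y'_j|\leq A_2r^{-1/10}(r+j)^{3/5}\quad\text{and}\quad|Y'_j-Y'_{j-1}|\leq A_2j^{1/6}\quad\text{for all }j\geq1,
\]
where $A_2$ does not depend on $h$. To see this, dominate each half of that bridge by the corresponding chain, and use the maximal inequality on the blocks $j\leq2^lr$, $l\geq0$. On this event, for $s\geq r$,
\[
|Y_s|\leq(A_1+A_2)r^{-1/10}s^{3/5}\leq(A_1+A_2)s/\sqrt r,\qquad s^{1/3}\leq s/\sqrt r .
\]
Since $\delta\sqrt r\geq h/2$, \eqref{eq:drift} holds up to time $t$ if $h\geq2(A_1+A_2+1)$.

\emph{Step 3: conclusion.} Take $h$ from Step 2 with $R+1$ in place of $R$, and let $t_1=\lfloor t/2\rfloor$. By \eqref{eq:breg} and \eqref{eq:ker}, the event $|Y_{t_1}-(h+1)\sqrt t\,e|\leq\sqrt t$ has probability $\gtrsim1$. Given $\xi_{t_1}$, the two halves are independent bridges. On the first one, $Y_s=Y'_s+sY_{t_1}/t_1$, so that $|Y_s-Y_s'|\lesssim\sqrt s$ and
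\[
\Big(1-\frac st\Big)a+\frac stb+e\cdot Y_s\geq\frac a3+\Big(\frac h{\sqrt{t_1}}+\frac bt\Big)s+e\cdot Y'_s .
\]
Apply Step 2 to this half and, symmetrically, to the reversed second half. Then use \eqref{eq:prod}.
\end{proof}

\subsection{Elementary properties of $U$ and $V$}
Let $\widetilde U=\min(1,U)+\ee^{-\Lambda t}$.

\begin{lem}\label{lem:UV}
For every $\Lambda>0$ and $t\geq1$, we have $U\leq bV$ and $V\lesssim U+\ee^{-\Lambda t}$. If $t'\geq1$ and $|t-t'|\leq2$, then $\widetilde U(t',x')\lesssim\ee^{C|x-x'|}\widetilde U(t,x)$.
\end{lem}

\begin{proof}
The first bound is clear. The terms of $V$ with $a_k\leq C_1t$ are at most a constant times the corresponding terms of $U$. For the others, $m_ka_k\lesssim\ee^{-C_1t/2}$, while $\sum_k\ee^{-J(t,x-k)}\lesssim\ee^{Ct}$. A large $C_1$ gives the second bound.

For the last one, we may assume $|x-x'|\leq1$ by iteration. Outside the far range, $\ee^{-J}$ changes by a bounded factor. Hence so does $V+\ee^{-t}$. Therefore $\min(b,t)$, which is at least $1$, changes by a bounded amount and thus by a bounded factor. Since $a_k\geq1$, $U$ depends on $b$ only through $\min(b,t)$.
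\end{proof}

\section{Proofs}

We first prove the upper bound of Theorem \ref{thm:two}, which is needed for the lower bound. The criteria follow, and the critical case comes last.

Until Section \ref{sec:zero}, $\lambda_1'<0$ and $\ui\neq\mathbf0$. Call $\bu$ \emph{admissible} if, for some constant $K$ and with $p$ as in \eqref{eq:present},
\[
\cQ\bu=-\mathbf g\circ\bu,\qquad0\leq u\leq K,\qquad0\leq g\leq K,\qquad g\leq K|\bu|^p\text{ for }t\geq1 .
\]
Solutions of \eqref{KPP} are admissible. For admissible functions and $t\geq2$, $u(t)\asymp\Gamma(t,j)u(j)$ with $j=\lfloor t\rfloor-1$. By \eqref{eq:Gup}, \eqref{eq:Glow} and Lemma \ref{lem:UV}, it suffices to prove each inequality of Theorem \ref{thm:two} at large integer times.

Given $(t,x)$, we write $\gamma_k=t^{-n/2}m_k\ee^{-J(t,x-k)}$. Note that $\gamma_k\leq tV$. Suppose that $V\leq1$, $|x-k|\leq Rt$ and $\gamma_k\gtrsim t^{-n-1}V$. Let $y\in Q_k$, $v=(x-y)/t$ and $z=z(v)$. Taking logarithms gives
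\begin{equation}\label{eq:slope}
tI(v)=b-a_k+O(\log t).
\end{equation}
If $z$ is small, then $I(v)=\lambda(z)-z\cdot v$ is close to $\lambda_1'<0$. Hence, for some $c>0$ and all large $t$,
\begin{equation}\label{eq:dich}
a_k\geq ct\quad\text{or}\quad|z|\geq c .
\end{equation}

\subsection{The estimate from above (Theorem \ref{thm:two})}

\begin{prop}\label{prop:upper}
Admissible functions satisfy $u\lesssim\widetilde U$ for $t\geq1$. In particular, $u\lesssim V^{1/2}+\ee^{-\Lambda t}$.
\end{prop}

\begin{proof}
Fix $\xi$ and a large integer $t$, and let $r=\lfloor t/3\rfloor$. By Lemma \ref{lem:UV}, we may assume $V\leq1$. We place one barrier near each end of the time interval.

For $1\leq j\leq r$, let $D_j=\{\xi'\ |\ P^j(\xi,\xi')\geq V^2j^{-n-2}\}$. By \eqref{eq:Gup}, $P^j(\xi,\xi')\lesssim\ee^{Cj-|x-x'|}$, so
\[
\int_{E\setminus D_j}P^j(\xi,\cdot)\lesssim V^2j^{-n-2}(j+b)^n\lesssim Vj^{-2}.
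\]
Iterating $u(t-j)\leq K1_{E\setminus D_j}+1_{D_j}Pu(t-j-1)$, we get
\[
u(t,\xi)\leq CV+\big(P_Du(t-r)\big)(\xi),\qquad P_D=P1_{D_1}P1_{D_2}\cdots P1_{D_r}.
\]
The map $\cS f=\min(K,Pf)$ is monotone and countably subadditive, and $u(s+1)\leq\cS u(s)$. With $w^k_s=\cS^s(\ui1_{Q_k})$, it follows that
\[
u(t,\xi)\leq CV+\sum_ku^k,\qquad u^k=\big(P_DP^{t-2r}w^k_r\big)(\xi).
\]
The far range contributes $O(\ee^{-\Lambda t})$. Outside it, $u^k\lesssim\gamma_k$ by \eqref{eq:ker}, so the cells with $\gamma_k\leq t^{-n}V$ contribute $O(V)$. By Lemma \ref{lem:UV}, it remains to show for every other cell that
\begin{equation}\label{eq:cell}
u^k\lesssim\gamma_k\min(1,a_kb/t).
\end{equation}
Let $v=(x-k)/t$ and $z=z(v)$. By \eqref{eq:dich}, we may assume $|z|\geq c$. Set
\[
S(s,y)=s\lambda(z)-z\cdot(y-k),\qquad\omega_s(\eta)=\ee^{S(s,y)}\psi_z(\eta).
\]
Applying \eqref{eq:tilt} to $P^{t-2r}$ gives
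\[
u^k\lesssim t^{-n/2}\ee^{-J(t,x-k)}\,\pi\int_Ew^k_r\omega_r,
\]
where $\pi$ is the probability that the backward chain started at $\xi$ lies in $D_j$ at each time $1\leq j\leq r$.

By \eqref{eq:tilt}, $\xi_j\in D_j$ implies $jI(v)+z\cdot Y_j\leq2b+C\log(1+j)$. By \eqref{eq:slope}, $I(v)\geq-a_k/t-Ct^{-1/2}$. Lemma \ref{lem:up} yields
\[
\pi\lesssim\min\big(1,b(t^{-1/2}+a_k/t)\big).
\]

Next let $D'_s=\{S(s,y)\geq-a_k-(n+2)\log(1+s)\}$. As $w^k_s\lesssim\min(1,\ee^{Cs-|y-k|})$, we have $\int w^k_s\lesssim s^n$ for $s\geq1$. Since $\ee^{-a_k}\leq m_k$,
\[
\int_{E\setminus D'_s}w^k_s\omega_s\lesssim m_ks^{-2}.
\]
Iterate $w^k_s\leq1_{E\setminus D'_s}w^k_s+1_{D'_s}Pw^k_{s-1}$. This gives
\[
\int_Ew^k_r\omega_r\lesssim m_k\Big(\pi_0+\sum_{s=1}^rs^{-2}\pi_s\Big).
\]
Here $\pi_s$ is the largest probability that the forward chain, started at time $s$, lies in $D'_{s'}$ at all times $s<s'\leq r$. The starting point lies over $Q_k$ if $s=0$, and outside $D'_s$ otherwise.

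In $j$ steps, $S$ increases by $jI(v)-z\cdot Y_j$, and $I(v)\lesssim\delta:=t^{-1/2}+b/t$ by \eqref{eq:slope}. Since $\log(1+s+j)-\log(1+s)\leq\log(1+j)$, Lemma \ref{lem:up} gives $\pi_0\lesssim a_k\delta$ and $\pi_s\lesssim\delta+(1+r-s)^{-1/2}$. Therefore $\int w^k_r\omega_r\lesssim m_k\min(1,a_k\delta)$. Now \eqref{eq:cell} follows from \eqref{eq:prod}.
\end{proof}

\subsection{The estimate from below (Theorem \ref{thm:two})}

\begin{prop}\label{prop:lower}
Let $\bu$ be admissible, let $t$ be a large integer and assume $\ee^{-2\Lambda t}\leq V(t,x)\leq1$. Then $u_i(t,x)\gtrsim U(t,x)$ for all $i$.
\end{prop}

\begin{proof}
\emph{Step 1: selection of cells.} Write $U=\sum\mu_k$ with $\mu_k=\gamma_k\min(1,a_kb/t)$. By Lemma \ref{lem:UV} with $3\Lambda$, $U\gtrsim V$. Call $k$ \emph{good} if $|x-k|\leq Rt$, $\mu_k\geq t^{-n-1}U$ and
\begin{equation}\label{eq:good}
\mu_l\leq C_1(1+|l-k|)^{n+1}\mu_k\quad\text{for all }l\in\Z^n .
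\end{equation}
If $R$ is large, the cells violating one of the first two conditions contribute $o(U)$. Those violating \eqref{eq:good} contribute at most
\[
C_1^{-1}\sum_l\mu_l\sum_k(1+|l-k|)^{-n-1}\lesssim U/C_1 .
\]
So, for large $C_1$, the good cells carry half of $U$. Since $u(t)=\Gamma^g(t,0)\ui$, it is enough by \eqref{eq:ker} to prove that, for $k$ good and $y\in Q_k$,
\begin{equation}\label{eq:goal}
\Gamma^g(t,\xi;0,\eta)\gtrsim P^t(\xi,\eta)\min(1,a_kb/t).
\end{equation}
Fix such $k$ and $\eta$. Let $a=a_k$, $v=(x-y)/t$ and $z=z(v)$. Both \eqref{eq:slope} and \eqref{eq:dich} apply.

\emph{Step 2: a region where $\bu$ is small.} For real $s\in[0,t]$ and $x'\in\R^n$, set
\[
\sigma=1+\min(s,t-s),\qquad Y=x'-y-sv,\qquad\Phi(s,x')=\Big(1-\frac st\Big)a+\frac stb-z\cdot Y .
\]
By \eqref{eq:slope}, $\Phi$ is uniformly Lipschitz, and
\begin{align}
\Phi&=a+s\lambda(z)-z\cdot(x'-y)+O(\log(2+s)),\label{eq:Phi1}\\
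\Phi&=b-(t-s)\lambda(z)+z\cdot(x-x')+O(\log(2+t-s)).\label{eq:Phi2}
\end{align}
We claim that, if $\sigma$ is large, $|Y|\lesssim\sigma^{3/5}$ and $\Phi\gtrsim\sigma^{1/3}$, then
\begin{equation}\label{eq:small}
|\bu(s,x')|\lesssim\ee^{-c\sigma^{1/3}}.
\end{equation}

Suppose first that $s\geq\sqrt t$, so that $t/s$ and $t-s$ are $O(\sigma^2)$. Subadditivity of $J$ gives
\[
V(s,x')\leq(t/s)^{1+n/2}\ee^{J(t-s,x-x')}V(t,x).
\]
By \eqref{eq:breg} and \eqref{eq:Phi2}, the right-hand side is $\lesssim\sigma^C\ee^{-\Phi+C\sigma^{1/5}}$. Proposition \ref{prop:upper} gives \eqref{eq:small}.

Suppose now that $s\leq\sqrt t$. Up to an error $O(\ee^{-s})$, $U(s,x')$ involves only cells with $|l-k|\lesssim s$. For these, \eqref{eq:breg} gives $\gamma_l/\gamma_k\asymp(m_l/m_k)\ee^{-z\cdot(l-k)}$. Since $a_l\geq1$, \eqref{eq:good} implies $\gamma_l\lesssim s^{n+1}a\gamma_k$. Hence $m_l\ee^{-z\cdot l}\lesssim s^{n+1}a\ee^{-a-z\cdot y}$. Using $J(s,x'-l)\geq s\lambda(z)-z\cdot(x'-l)$ and \eqref{eq:Phi1}, we obtain
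\[
U(s,x')\lesssim s^Ca\,\ee^{-\Phi}+\ee^{-s}.
\]
By the definition of $\Phi$, $a\lesssim\Phi+s$. Proposition \ref{prop:upper} gives \eqref{eq:small} again.

\emph{Step 3: proof of \eqref{eq:goal}.} For the bridge from $\eta$ to $\xi$,
\[
\frac{\Gamma^g(t,\xi;0,\eta)}{P^t(\xi,\eta)}=\Ex\prod_{s=1}^t\theta_s,\qquad\theta_s=\frac{\Gamma^g(s,\xi_s;s-1,\xi_{s-1})}{P(\xi_s,\xi_{s-1})}\in[\ee^{-K},1].
\]
Apply Lemma \ref{lem:low} with $e=-z/|z|$ (any $e$ if $z=0$) and with $a,b$ divided by $2(1+|z|)$. The resulting event has probability $\gtrsim\min(1,ab/t)$. On it,
\[
\Phi(s,X_s)\geq|z|(\sigma_s^{1/3}-A)+\tfrac12(1-s/t)a\geq c\sigma_s^{1/3}-C,
\]
where we used \eqref{eq:dich}. Thus, if $\sigma_s$ is large, \eqref{eq:small} holds in $[s-1,s]\times B(X_s,\sigma_s^{1/4})$, and $g\lesssim\ee^{-c\sigma_s^{1/3}}$ there.

By Duhamel's formula,
\[
(1-\theta_s)P(\xi_s,\xi_{s-1})\leq\int_{s-1}^s\!\int_E\Gamma(s,\xi_s;s',\xi')\,g(s',\xi')\,\Gamma(s',\xi';s-1,\xi_{s-1})\dd\xi'\dd s'.
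\]
The ball contributes $\lesssim\ee^{-c\sigma_s^{1/3}}P(\xi_s,\xi_{s-1})$. Its complement contributes $\lesssim\ee^{-c\sigma_s^{1/2}}$, by \eqref{eq:Gup}. On the other hand, $P(\xi_s,\xi_{s-1})\gtrsim\ee^{-C\sigma_s^{1/3}}$ by \eqref{eq:Glow} and the bound on the jumps. Hence $1-\theta_s\lesssim\ee^{-c\sigma_s^{1/3}}$, and $\sum_s(1-\theta_s)\lesssim1$. As $\theta_s\geq\ee^{-K}$, we get $\prod\theta_s\gtrsim1$ on the event. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:two}]
If $V<\ee^{-2\Lambda t}$, then $U\leq bV\lesssim\ee^{-\Lambda t}$ and there is nothing to prove. There remains the case $V(t,x)>1$.

By \eqref{eq:present}, $\cQ\bu\geq-D\bu^{\circ(1+p)}$ at all times $\geq1$, for some constant $D$. For $\theta\in(0,1]$, let $\bw$ equal $\theta\bu$ up to time $1$ and solve $\cQ\bw=-D\bw^{\circ(1+p)}$ afterwards. By comparison, $\bw\leq\bu$. Hence $\bw$ is admissible, uniformly in $\theta$, and its initial condition is $\theta\ui$. The corresponding value of $V(t,x)$ is continuous in $\theta$ and tends to $0$ with $\theta$. Choose $\theta$ so that it equals $1$. Proposition \ref{prop:lower} and Lemma \ref{lem:UV} give $u_i(t,x)\geq w_i(t,x)\gtrsim1$.
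\end{proof}

\subsection{Persistence and extinction (Theorems \ref{thm:crit} and \ref{thm:test})}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Take $\Lambda=1$. By Theorem \ref{thm:two} and Lemma \ref{lem:UV}, for $|x|\leq R$,
\[
\min(1,V(t,X(t)))\lesssim u_i(t,X(t)+x)+\ee^{-t}\lesssim V(t,X(t))^{1/2}+\ee^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Denote by $\Sigma(r)$ the sum in the statement.

If $\lambda_1=0$, then $H(y)=z_0\cdot y$, where $z_0$ maximizes $\lambda$. By \eqref{eq:breg}, $J(t,-k)-H(k)\asymp|k|^2/t$. Therefore
\[
\Sigma(\sqrt t)\lesssim t^{1+n/2}V(t,0)\lesssim\sum_{j\geq1}\ee^{-cj^2}\Sigma(j\sqrt t),
\]
and Theorem \ref{thm:crit} concludes.

Let $\lambda_1>0$ and $y\neq0$. The function $t\mapsto J(t,-y)=tI(-y/t)$ has a positive second derivative. It is of order $1/t$ near $0$ and of order $t$ near $+\infty$. So $T$ is well defined, smooth and positive away from $0$, and homogeneous of degree $1$. With $z=z(-y/t)$, we have $\partial_tJ=\lambda(z)$. At $t=T(y)$ this vanishes, so that $J(T(y),-y)=z\cdot y\leq H(y)$. The reverse inequality holds by the definition of $J$. By homogeneity and compactness of $\{T=1\}$,
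\begin{equation}\label{eq:shell}
J(t,-y)-H(y)\asymp(t-T(y))^2/t .
\end{equation}
In particular, $V(t,0)\gtrsim t^{-1-n/2}\Sigma(t)$. Conversely, let $r_0=1$ and $r_{j+1}=r_j+\sqrt{r_j}$. Then
\[
V(t,0)\lesssim o(1)+\sum_j\frac{\Sigma(r_j)}{r_j^{1+n/2}}\Big(\frac{r_j}t\Big)^{1+n/2}\ee^{-c(t-r_j)^2/t}.
\]
The weights $(r_j/t)^{1+n/2}\ee^{-c(t-r_j)^2/t}$ have a bounded sum, and each tends to $0$ as $t\to+\infty$. So $\Sigma(r)=o(r^{1+n/2})$ implies $V(t,0)\to0$.
\end{proof}

Let us check the examples of Section \ref{sec:comments}. In the first one, $m_ka_k\ee^{-z\cdot k}$ is of order $(1+|z\cdot k|)^{1+\alpha}$ if $z\cdot k\leq0$, and of order $\ee^{-z\cdot k}$ otherwise. By \eqref{eq:breg}, $tV(t,0)$ is a Gaussian average of this quantity, of width $\sqrt t$, around $-t\nabla\lambda(z)$. If $z\cdot\nabla\lambda(z)>0$, this gives $V(t,0)\asymp t^\alpha$. If $z\cdot\nabla\lambda(z)=0$, it gives $V(t,0)\asymp t^{(\alpha-1)/2}$ for $\alpha>-2$, and $V(t,0)\to0$ for $\alpha\leq-2$.

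In the second one, $H$ changes sign because $0\notin\{\lambda\geq0\}$. It is smooth away from the origin and its gradient, a zero of $\lambda$, does not vanish. So $\{H=0\}$ is a cone over a nonempty smooth compact manifold of dimension $n-2$. By \eqref{eq:shell}, $\sum_km_k\ee^{-J(t,-k)}\asymp t^{n-2}\sqrt t$, and the same holds with $m_ka_k$ in place of $m_k$.

\subsection{The critical case (Theorem \ref{thm:zero})}\label{sec:zero}
From now on $\lambda(0)=0$. Proposition \ref{prop:ker}, together with \eqref{eq:Gup} for short times and in the far range, gives
\begin{equation}\label{eq:gauss}
\Gamma(t,\xi;s,\eta)\lesssim(t-s)^{-n/2}\ee^{-c|x-y-(t-s)\bar v|^2/(t-s)}\quad\text{for all }t>s.
\end{equation}
We use three properties of the capacity:
\begin{gather}
\capa(y,r)\lesssim\min(r^n,r^{n-2}),\label{eq:K1}\\
\capa(y',r')\leq(r/r')^2\capa(y,r)\quad\text{if }B(y',r')\subset B(y,r),\label{eq:K2}\\
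\capa(y,r)\lesssim\rho^{-n}\int_{B(y,Cr)}\capa(y',\rho)\dd y'\quad\text{if }\rho\lesssim r.\label{eq:K3}
\end{gather}
The first two are immediate. For the third, tile $\R^n$ with cubes of diameter $\rho$ and pick a point $y_j$ in each cube that meets $B(y,r)$. Test $\capa(y,r)$ with the maximum of the minimizers for $\capa(y_j,\rho)$, and average over the points $y_j$.

\begin{lem}\label{lem:second}
We have $u\lesssim1/(1+t)$. Moreover, there is a constant $D$ with the following property. If $0\leq f\leq u(s_0)$, $w(s)=\Gamma(s,s_0)f$ and $0<\varepsilon\leq1$, then, for $t\geq s_0$,
\begin{equation}\label{eq:second}
\ee^Du(t)\geq\varepsilon w(t)-D\varepsilon^2\int_{s_0}^t\Gamma(t,s)\big(w(s)^2\big)\dd s .
\end{equation}
\end{lem}

\begin{proof}
Let $\underline c=\min_{i,t,x}c_{i,i}>0$, and let $\bm\phi$ be a positive periodic solution of $\cQ\bm\phi=\mathbf0$. Then $\bu$ is a sub-solution of $\cQ\bw=-\underline c\,\bw^{\circ2}$, and $C\bm\phi/(1+t)$ is a super-solution if $C$ is large. This proves the first claim.

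By \eqref{eq:pot}, it follows that $u(t)\asymp\Gamma(t,t/2)u(t/2)$. Then \eqref{eq:ker} and the far range bound give $|\bu|\lesssim u_i+\ee^{-t}$, that is, $(\mathbf C\bu)_i\leq D(u_i+\ee^{-t})$. So $\exp(D-D\ee^{-t})\bu$ is a super-solution of $\cQ\bw=-D\bw^{\circ2}$. It dominates the solution of this system that equals $\varepsilon f$ at time $s_0$. That solution is at most $\varepsilon w$, and Duhamel's formula gives \eqref{eq:second}.
\end{proof}

\begin{lem}\label{lem:local}
For all $\tau\geq1$, $y$ and $i$, $\int_{B(y+\tau\bar v,\sqrt\tau)}u_i(\tau,\cdot)\gtrsim\capa(y,\sqrt\tau)$.
\end{lem}

\begin{proof}
Let $\kappa=\capa(y,\sqrt\tau)$, with minimizer $\varphi\in[0,1]$, and let $\mathbf f=(1-\varphi)1_{B(y,\sqrt\tau)}\ui$. The Euler--Lagrange equation is $(\tau^{-1}-\Delta)\varphi=|\mathbf f|$. Hence
\[
\kappa=\int|\mathbf f|(1-\varphi)+\int|\mathbf f|\varphi=\int|\mathbf f| .
\]
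Let $w(s)=\Gamma(s,0)f$. By \eqref{eq:gauss} and Plancherel's identity,
\[
\int_0^\tau\|w(s)\|_2^2\dd s\lesssim\int|\mathbf f|\,(\tau^{-1}-\Delta)^{-1}|\mathbf f|=\int|\mathbf f|\varphi\leq\kappa .
\]
So the last term of \eqref{eq:second}, at time $\tau$, is $O(\varepsilon^2\kappa)$ in $L^1$. By \eqref{eq:breg} and \eqref{eq:ker}, $w_i(\tau)\gtrsim\tau^{-n/2}\kappa$ in $B(y+\tau\bar v,\sqrt\tau)$. It remains to fix a small $\varepsilon$.
\end{proof}

For the upper bound, note that Duhamel's formula and the Cauchy--Schwarz inequality give
\[
Pu(s)-u(s+1)\geq\underline c\int_s^{s+1}\Gamma(s+1,s')\big(u(s')^2\big)\dd s'\geq c_0u(s+1)^2
\]
for integers $s$ and a constant $c_0>0$. We now define $\cS f$ as the nonnegative root $w$ of $w+c_0w^2=Pf$. This map is monotone and countably subadditive, and $u(s+1)\leq\cS u(s)$.

\begin{lem}\label{lem:mass}
Let $r\gtrsim1$, $|z|\lesssim1/r$, $\tau=\lceil r^2\rceil$ and $y_0\in\R^n$. Set
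\[
w_s=\cS^s(\ui1_{B(y_0,r)}),\qquad\omega_s(\eta)=\ee^{s\lambda(z)-z\cdot(y-y_0)}\psi_z(\eta).
\]
Then $\int_Ew_\tau\omega_\tau\lesssim\capa(y_0,r)$.
\end{lem}

\begin{proof}
Let $\kappa=\capa(y_0,r)$ and $v=\nabla\lambda(z)$. Multiplying the minimizer by a cut-off gives $\varphi\in[0,1]$, supported in $B(y_0,2r)$, with energy $O(\kappa)$. Let $\varrho$ be a smooth, even, compactly supported probability density, and let $\varrho_s$ be its dilation by $\sqrt{1+s}$. Set
\[
\beta(s,\cdot)=(1-s/\tau)\,\varrho_s*\varphi,\qquad G=|\nabla^2\beta|+|\partial_s\beta|+|\partial_s\nabla\beta| .
\]
The functions $\beta$, $\nabla\beta$ and $G$ are bounded and supported in $B(y_0,Cr)$. An integration by parts gives $\int|\nabla\beta|^4\lesssim\|\beta\|_\infty^2\int|\nabla^2\beta|^2$. By Plancherel's identity,
\begin{equation}\label{eq:energy}
\int_0^\tau\!\int_{\R^n}\big(G^2+|\nabla\beta|^4\big)\lesssim\|\nabla\varphi\|_2^2+\tau^{-1}\|\varphi\|_2^2\lesssim\kappa .
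\end{equation}
With the corrector $\chi$ of the forward chain, define
\[
F_s(\eta)=1-\beta(s,y')-\chi(\eta)\cdot\nabla\beta(s,y'),\qquad y'=y-sv .
\]
For one step of this chain from $\eta$, Taylor's formula gives
\begin{gather*}
F_{s+1}(\xi_1)-F_s(\eta)=-\nabla\beta(s,y')\cdot\big(Y_1+\chi(\xi_1)-\chi(\eta)\big)+\mathcal R,\\
|\mathcal R|\lesssim(1+|Y_1|)^2\int_0^1G(s+\theta,y'+\theta Y_1)\dd\theta .
\end{gather*}
The first term has mean zero. Define the bounded function $\mathcal E_s\geq0$ by
\[
\mathcal E_s(\eta)^2=|\nabla\beta(s,y')|^4+\int_{\R^n}\ee^{-c|Y|^2}\int_0^1G(s+\theta,y'+\theta Y)^2\dd\theta\dd Y,
\]
with $c$ small. The inequality $(F+d)^4\leq F^4+4F^3d+8F^2d^2+3d^4$ then yields
\[
\Ex F_{s+1}(\xi_1)^4\leq F_s^4+C\big(F_s^2\mathcal E_s+\mathcal E_s^2\big).
\]
Since $\tau(\lambda(z)-z\cdot v)=O(\tau|z|^2)=O(1)$, we have $\omega_s\lesssim\ee^{C|y'-y_0|/r}$ for $s\leq\tau$. By \eqref{eq:energy} and the support of $\beta$, $\sum_{s<\tau}\int\mathcal E_s^2\omega_s\lesssim\kappa$.

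By the definition of the chain,
\[
\int_E(w_{s+1}+c_0w_{s+1}^2)F_{s+1}^4\omega_{s+1}=\int_Ew_s\,\Ex\big[F_{s+1}(\xi_1)^4\big]\,\omega_s .
\]
Sum over $s<\tau$ and use $F_\tau=1$. By Young's inequality, $Cw_sF_s^2\mathcal E_s\leq c_0w_s^2F_s^4+C'\mathcal E_s^2$, and $w_s\lesssim1$ by \eqref{eq:gauss}. We obtain
\[
\int_Ew_\tau\omega_\tau\lesssim\int_Ew_0F_0^4\omega_0+\kappa\lesssim\int_{B(y_0,r)}|\ui|(1-\varphi)^2+\|\varphi-\varrho*\varphi\|_2^2+\|\nabla\varphi\|_2^2+\kappa\lesssim\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Fix $\xi$ and a large real $t$; bounded times are trivial. The function $r(\cdot)$ is $1$-Lipschitz and at most $\sqrt t$. It varies by a bounded factor on balls of radius $O(\sqrt t)$. Outside the far range, $r\gtrsim1$ and $|z((x-y)/t)|\lesssim1/r(y)$. The derivatives of $(t,q)\mapsto J(t,q+t\bar v)$ are $\lambda(z)-z\cdot\bar v=O(|z|^2)$ and $-z$. Hence, outside the far range,
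\begin{equation}\label{eq:osc}
J(t-s,x-y')=J(t,x-y)+O(1)
\end{equation}
whenever $0\leq s\leq t/2$, $s\lesssim r(y)^2$ and $|y'-y-s\bar v|\lesssim r(y)$.

\emph{Step 1: upper bound.} Choose a maximal family of disjoint balls $B(y_j,r_j/10)$, with $r_j=r(y_j)$ and $|x-y_j|\leq Rt$. The balls $B(y_j,r_j/3)$ cover $B(x,Rt)$. Split $\ui$ accordingly and use the subadditivity of $\cS$. For the $j$-th piece, apply Lemma \ref{lem:mass} with radius $r_j/3$ and $z=z((x-y_j)/t)$, and then \eqref{eq:tilt} over the remaining time, which is at least $t/2$. This gives
\[
u(t,\xi)\lesssim\ee^{-\Lambda t}+t^{-n/2}\sum_j\capa(y_j,r_j/3)\ee^{-J(t,x-y_j)}.
\]
By \eqref{eq:K2} and \eqref{eq:osc}, the $j$-th term is at most a constant times the contribution of $B(y_j,r_j/10)$ to $W$.

\emph{Step 2: the evolution is essentially linear after a time $\tau$.} Define $B$ and $\tau$ by
\[
u(t,\xi)+\ee^{-\Lambda t}=C_0t^{-1}\ee^{-B},\qquad\tau=1+t/B,
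\]
where $C_0$ is so large that $B\geq8$. Then $B\lesssim t$, $\tau\asymp t/B$ and $\tau\leq t/4$. We claim that, for each fixed $R$,
\begin{equation}\label{eq:lin}
u(t,\xi)\gtrsim\int_{|x-y|\leq Rt}\Gamma(t,\xi;\tau,\eta)u(\tau,\eta)\dd\eta .
\end{equation}
Write $u(\tau)1_{B(x,Rt)}=f_1+f_2$, where $f_1$ is the restriction to $\{|x-y-(t-\tau)\bar v|^2\leq\varepsilon_0Bt\}$. Let $w_l(s)=\Gamma(s,\tau)f_l$, so that $w_l\lesssim1/\tau$. Recall that $u(t)\gtrsim\Gamma(t,t/2)u(t/2)$. By \eqref{eq:second} at time $t/2$, it suffices to show that, for $l=1,2$,
\begin{equation}\label{eq:expo}
\int_\tau^{t/2}\big(\Gamma(t,s)(w_l(s)^2)\big)(\xi)\dd s\lesssim w_l(t,\xi).
\end{equation}
The interval $[\tau,2\tau]$ is covered by the bound $w_l\lesssim1/\tau$. Let $s\in[2\tau,t/2]$.

By \eqref{eq:pot} and Lemma \ref{lem:second}, $w_1(t,\xi)\lesssim(t/\tau)^Cu(t,\xi)\lesssim B^Ct^{-1}\ee^{-B}$. On the support of $f_1$, $\Gamma(t,\xi;\tau,\eta)\gtrsim t^{-n/2}\ee^{-C\varepsilon_0B}$. For small $\varepsilon_0$, we deduce $\int f_1\lesssim t^{n/2-1}\ee^{-B/2}$. Hence $w_1(s)\lesssim\tau^{-n/2}\int f_1\lesssim1/t$, which proves \eqref{eq:expo} for $l=1$.

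Next write $w_2(s,\xi')=w'+w''$, where $w''$ is the contribution of the points $y$ with
\[
|x'-y-(s-\tau)\bar v|\leq\varepsilon_1s/\sqrt\tau .
\]
By \eqref{eq:gauss}, $w'\lesssim\tau^{-1}\ee^{-cs/\tau}$. For $y$ in the support of $f_2$, the vector $z=z((x-y)/(t-\tau))$ satisfies $|z|\gtrsim1/\sqrt\tau$. If $y$ contributes to $w''(\xi')$ and $\varepsilon_1$ is small, then
\[
(s-\tau)\lambda(z)-z\cdot(x'-y)\leq-cs|z|^2+\varepsilon_1|z|s/\sqrt\tau\leq-c's/\tau .
\]
By \eqref{eq:tilt} and \eqref{eq:ker}, it follows that $\Gamma(t,\xi;s,\xi')\lesssim\ee^{-c's/\tau}\Gamma(t,\xi;\tau,\eta)$. Since $\int\Gamma(s,\xi';\tau,\eta)\dd\xi'\lesssim1$, we get $(\Gamma(t,s)w'')(\xi)\lesssim\ee^{-c's/\tau}w_2(t,\xi)$. Therefore
\[
\big(\Gamma(t,s)(w_2(s)^2)\big)(\xi)\leq\|w'\|_\infty w_2(t,\xi)+\|w_2(s)\|_\infty(\Gamma(t,s)w'')(\xi)\lesssim\tau^{-1}\ee^{-cs/\tau}w_2(t,\xi).
\]
Integrating in $s$ proves \eqref{eq:expo} for $l=2$, and thus \eqref{eq:lin}.

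\emph{Step 3: lower bound.} The points with $r(y)<\varepsilon_2\sqrt\tau$ satisfy $|x-y-t\bar v|\geq c\varepsilon_2^{-1}\sqrt{Bt}$ if $\varepsilon_2$ is small. By \eqref{eq:K1} and \eqref{eq:breg}, for a small fixed $\varepsilon_2$ they contribute $O(t^{-1}\ee^{-B})=O(u(t,\xi)+\ee^{-\Lambda t})$ to $W$. The other points satisfy $|x-y|\lesssim t$, and \eqref{eq:K3} and Lemma \ref{lem:local} give
\[
\capa(y,r(y))\lesssim\int_{B(y+\tau\bar v,Cr(y))}|\bu(\tau,y')|\dd y' .
\]
Insert this in $W$, apply \eqref{eq:osc} with $s=\tau$, and exchange the integrals. For fixed $y'$, the integral of $r(y)^{-n}$ over the points $y$ involved is bounded. By \eqref{eq:ker}, the result is at most a constant times the right-hand side of \eqref{eq:lin}, for a large $R$. Thus $W\lesssim u(t,\xi)+\ee^{-\Lambda t}$.

\emph{Step 4: the uniform rate.} Let $\kappa(t)=\sup_y\capa(y,\sqrt t)$. Lemma \ref{lem:local} gives $\sup_xu_i\gtrsim t^{-n/2}\kappa(t)$. By \eqref{eq:K2},
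\[
r(y)^{-n}\capa(y,r(y))\leq t^{-n/2}\big(1+|x-y-t\bar v|/\sqrt t\big)^{n+2}\kappa(t),
\]
so $W\lesssim t^{-n/2}\kappa(t)$ by \eqref{eq:breg}. If $\ui\neq\mathbf0$, then $\kappa(t)\geq\kappa(1)/t$ with $\kappa(1)>0$, and the error $\ee^{-\Lambda t}$ is eventually negligible. Finally, \eqref{eq:K1} gives $t^{-n/2}\kappa(t)\lesssim1/t$.
\end{proof}

\subsection{Comparison up to constants (Corollary \ref{cor:comp})}
If $\lambda_1'\geq0$, the claim follows from the monotonicity of $W$, or of the linearized solution, with respect to $\ui$.

Let $\lambda_1'<0$, and mark with a star the quantities attached to the larger initial condition. Since $m\mapsto m\log(\ee+1/m)$ is increasing, $V\leq V^*$. If $b\leq2b^*$, then $U\leq2U^*$. Otherwise $V\leq(V^*)^2$, and Lemma \ref{lem:UV} gives
\[
\min(1,U)\lesssim\min(1,V)^{1/2}\leq\min(1,V^*)\lesssim\min(1,U^*)+\ee^{-\Lambda t}.
\]
In both cases Theorem \ref{thm:two} concludes.\qed

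\end{document}
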